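\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\RRR{{\mathrm R}}
\def\HHH{{\mathrm H}}
\def\QQQ{{\mathrm Q}}
\def\DDD{{\mathrm D}}
\def\Ric{{\mathrm{Ric}}}
\def\gt{\widetilde{g}}
\def\rS{r_{\Sigma}}
\DeclareMathOperator{\Div}{div}

\title[Mass and Surface Gravity of Static Black Holes with Matter]{Mass and Surface Gravity \\ of Static Black Holes with Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a conjecture of Heusler: a static, asymptotically flat black hole with horizon area $A$ and surface gravity $\kappa$, surrounded by matter obeying the dominant energy condition, has mass at least $\kappa A/4\pi$. No spatial symmetry is assumed, the weak energy condition is enough, and equality characterizes the Schwarzschild solution. The main step is a sharp lower bound, valid in every dimension, for the first stability eigenvalue of the horizon, which is attained only by warped products. It also removes spherical symmetry from Visser's upper bound for the Hawking temperature.
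\end{abstract}

\maketitle

\section{Introduction}

Black holes in equilibrium with matter need not be symmetric, and one cannot expect to classify them. One can still look for inequalities which follow from the energy conditions alone. We call {\em black hole exterior} a triple $(M^{n},g,u)$, $n\geq 3$, where $(M,g)$ is a connected Riemannian manifold with nonempty compact boundary, $g$ and the function $u$ are smooth up to the boundary, and
\begin{itemize}
\item[(a)] $u>0$ on $M^{\circ}=M\setminus\partial M$, while $u=0$, $du\neq 0$ and $\nabla^{2}u=0$ on $\partial M$;
\item[(b)] outside a compact set, $M$ is diffeomorphic to the complement of a ball in $\RR^{n}$, with coordinates $z$ in which $g_{ij}-\delta_{ij}=O_{2}(|z|^{-1})$ and $u-1=O_{1}(|z|^{-1})$.
\end{itemize}
The associated static spacetime is $\RR\times M^{\circ}$ with the metric $-u^{2}d\tau^{2}+g$. Condition (a) is the usual regularity condition at a nondegenerate horizon. It implies that each component $\Sigma$ of $\partial M$ is totally geodesic and that the {\em surface gravity} $\kappa=|\nabla u|$ is a positive constant on $\Sigma$. The {\em area radius} $\rS$ is defined by $|\Sigma|=\omega\,\rS^{n-1}$, where $\omega$ is the volume of the unit sphere $\SS^{n-1}$.

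\medskip

We write $\Ric$ and $\RRR$ for the Ricci and the scalar curvature of $g$. By the Einstein equations, the energy density of the matter is $\rho=\RRR/16\pi$, and the {\em null energy condition} reads
\begin{equation}\label{nec}
\QQQ\,:=\,\Ric-\frac{\nabla^{2}u}{u}+\frac{\Delta u}{u}\,g\,\geq\,0\,.
\end{equation}
The {\em weak energy condition} consists of~\eqref{nec} and $\rho\geq 0$. It follows from the dominant energy condition. Whenever the ADM mass $m$ appears, it is understood that $n=3$ and that $\RRR$ is integrable.

\medskip

In 1994 Heusler~\cite{heusler} conjectured that the dominant energy condition implies
$$
m\,\geq\,\frac{\kappa A}{4\pi}
$$
for every static black hole with horizon area $A$. The right hand side is the Komar mass of the horizon. Thus the conjecture says that the surrounding matter has nonnegative total Komar mass, although its Komar density $\Delta u/4\pi$ may be negative. Heusler proved the inequality, and a refinement involving electromagnetic charges, in spherical symmetry. In the same class Visser~\cite{visser} had shown that $\kappa\leq 1/(2\rS)$, which means that the black hole is not hotter than the Schwarzschild black hole of equal area. To our knowledge, both inequalities have remained open in the general static case. We prove them here.

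\begin{teo}\label{main}
Let $(M^{3},g,u)$ be a black hole exterior satisfying the weak energy condition, and let $\Sigma$ be a component of $\partial M$, with area $A$ and surface gravity $\kappa$. Then
\begin{equation}\label{chain}
\frac{\kappa A}{4\pi}\,\leq\,\sqrt{\frac{A}{16\pi}}\,\leq\, m\,.
\end{equation}
The first inequality is an equality if and only if $(M,g,u)$ is a Schwarzschild exterior. In particular, $m=\kappa A/4\pi$ only in this case.
\end{teo}

The second inequality in~\eqref{chain} is the Penrose inequality of Huisken--Ilmanen~\cite{huiilm}. The first one is new, and comes from an estimate for the lowest eigenvalue $\lambda_{1}$ of the stability operator $-\Delta_{\Sigma}-\Ric(\nu,\nu)$, where $\nu$ is the unit normal of $\Sigma$ pointing into $M$.

\begin{teo}\label{eigen}
Let $(M^{n},g,u)$, $n\geq 3$, be a black hole exterior satisfying the null energy condition. Then, for every component $\Sigma$ of $\partial M$,
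\begin{equation}\label{lambda}
\lambda_{1}\,\geq\,\frac{(n-1)\,\kappa}{\rS}\,.
\end{equation}
Equality holds if and only if, up to isometry,
\begin{equation}\label{model}
M=[\rS,\infty)\times\SS^{n-1},\qquad u=u(r),\qquad g=\frac{dr^{2}}{u(r)^{2}}+r^{2}g_{\SS^{n-1}}\,.
\end{equation}
\end{teo}

\begin{rem}
With $f=-\log u$ and $\lambda=-\Delta u/u$, condition~\eqref{nec} becomes
$$
\Ric+\nabla^{2}f-df\otimes df\,\geq\,\lambda g\,,
$$
the inequality which corresponds to Catino's generalized quasi--Einstein equation~\cite{catino}. As in that paper, we pass to a conformal metric determined by $f$ and, in the equality case, obtain a totally umbilic foliation and use the Codazzi--Mainardi equation to reach a warped product. Our conformal factor is different, since we use the Fermat metric $e^{2f}g$. Moreover, umbilicity comes from the equality in~\eqref{lambda}, rather than from a hypothesis on the Weyl tensor.
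\end{rem}

\begin{rem}
The monotonicity of mean curvature along Fermat geodesics was used by Galloway~\cite{galloway} and Brendle~\cite{brendle}. The closest earlier result is the Willmore--type inequality proved under~\eqref{nec} by Borghini--Fogagnolo~\cite{borfog}, which extends~\cite{afm}. For $n=3$, applying it to the surfaces at constant distance from $\Sigma$ gives in the limit $16\pi\kappa^{2}\leq\int_{\Sigma}(K-8\pi\rho)^{2}$, where $K$ is the Gauss curvature. This integral cannot be bounded from above in terms of the area. The new point is to approach $\Sigma$ along the first eigenfunction, so that $K-8\pi\rho$ is replaced by the constant $\lambda_{1}$, which is controlled by the Gauss--Bonnet theorem. Such deformations are familiar from the theory of marginally trapped surfaces, see~\cite{ams}.
\end{rem}

\begin{rem}
Heusler's conjecture concerns a single black hole. If $\partial M$ is disconnected, Theorem~\ref{main} applies to each component, but we do not prove that $4\pi m\geq\sum_{i}\kappa_{i}A_{i}$.
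\end{rem}

In dimension three, Theorem~\ref{eigen} gives the precise form of Visser's bound.

\begin{cor}\label{temp}
Let $(M^{3},g,u)$ be a black hole exterior satisfying the null energy condition. Then, for every component $\Sigma$ of $\partial M$,
$$
\kappa\,\leq\,\frac{1}{2\rS}\Big(1-2\int_{\Sigma}\rho\Big)\,,
$$
with equality if and only if $(M,g,u)$ has the form~\eqref{model}.
\end{cor}

We can also remove spherical symmetry from the electromagnetic bounds of~\cite[(46) and (48)]{heusler}. A {\em static Maxwell field} is a pair of smooth divergence free vector fields $E,B=O(|z|^{-2})$ on $M$, with $uE=-\nabla\phi$ and $uB=-\nabla\psi$ for two functions $\phi,\psi$ vanishing at infinity. When $\Sigma=\partial M$ is connected, these functions take constant values $\phi_{\Sigma},\psi_{\Sigma}$ on it. The charges are defined by $4\pi q=\int_{\Sigma}\langle E,\nu\rangle$ and $4\pi p=\int_{\Sigma}\langle B,\nu\rangle$. The curvature hypotheses below hold whenever the remaining matter obeys the dominant energy condition.

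\begin{cor}\label{charged}
Let $(M^{3},g,u)$ be a black hole exterior with connected boundary, satisfying the null energy condition and carrying a static Maxwell field with $\RRR\geq 2(|E|^{2}+|B|^{2})$. Then
$$
\kappa\,\leq\,\frac{1}{2\rS}\Big(1-\frac{q^{2}+p^{2}}{\rS^{2}}\Big)\qquad\hbox{and}\qquad
m\,\geq\,\frac{\kappa A}{4\pi}+q\,\phi_{\Sigma}+p\,\psi_{\Sigma}\,.
$$
If the second inequality is an equality, then $(M,g,u)$ is a Reissner--Nordstr\"om exterior.
\end{cor}

Finally, the argument applies to rotating black holes written in the usual stationary and axisymmetric form, which includes the Kerr--Newman family.

\begin{cor}\label{rotating}
Let $(M^{3},g,u)$ be a black hole exterior, and let $\xi$ generate an isometric circle action on $M$ which preserves $u$ and a smooth function $\Omega$. If the spacetime metric
$$
\mathbf{g}\,=\,-u^{2}d\tau^{2}+g_{ij}\,(dx^{i}-\Omega\,\xi^{i}d\tau)(dx^{j}-\Omega\,\xi^{j}d\tau)
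$$
satisfies the weak energy condition, then~\eqref{chain} holds for every component of $\partial M$.
\end{cor}

\medskip

\section{Proof of Theorem~\ref{eigen}}

Consider on $M^{\circ}$ the conformal metric
$$
\gt\,=\,u^{-2}g\,.
$$
It is complete, since $u$ is bounded and vanishes to first order on $\partial M$. In what follows geodesics, cut points and exponential maps refer to $\gt$, whereas norms, curvatures and measures refer to $g$.

Let $S$ be a hypersurface of $M^{\circ}$ with unit normal $\nu$. Up to the first focal point, its $\gt$--parallel hypersurfaces $S_{t}$ move with velocity $\partial_{t}=u\nu$. We denote by $h(X,Y)=\langle\nabla_{X}\nu,Y\rangle$ their second fundamental form, by $\HHH$ its trace and by $\mathring{h}$ its traceless part. We have
$$
\partial_{t}\HHH=-\Delta_{S_{t}}u-u\big(|h|^{2}+\Ric(\nu,\nu)\big)\,,\qquad
\Delta_{S_{t}}u=\Delta u-\nabla^{2}u(\nu,\nu)-\HHH\,\nu(u)\,.
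$$
Since $\partial_{t}u=u\,\nu(u)$, it follows that
\begin{equation}\label{evol}
\partial_{t}\big(\HHH/u\big)\,=\,-|h|^{2}-\QQQ(\nu,\nu)\,.
\end{equation}
Setting
$$
\theta=\frac{\HHH}{(n-1)\,u}\,,\qquad \DDD=|\mathring{h}|^{2}+\QQQ(\nu,\nu)\,\geq\,0\,,
$$
and denoting by $d\sigma_{t}$ the area element of $S_{t}$, we obtain
\begin{equation}\label{riccati}
\partial_{t}\theta=-u^{2}\theta^{2}-\frac{\DDD}{n-1}\,,\qquad
\partial_{t}\,d\sigma_{t}=(n-1)\,u^{2}\theta\,d\sigma_{t}\,.
\end{equation}
Along a fixed normal geodesic, write $d\sigma_{t}=y^{n-1}d\sigma_{0}$ and use the parameter $\eta=\int_{0}^{t}u^{2}\,dt$. Then~\eqref{riccati} becomes
\begin{equation}\label{concave}
\frac{dy}{d\eta}=\theta\,y\,,\qquad \frac{d^{2}y}{d\eta^{2}}=-\frac{\DDD}{(n-1)\,u^{2}}\,y\,\leq\,0\,.
\end{equation}

The next lemma is a version of the Willmore--type inequality of~\cite{borfog}. We need it for a hypersurface which encloses only one component of $\partial M$, so we give the proof. It is a volume comparison as in~\cite{wang}.

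\begin{lemma}\label{willmore}
\textup{(i)} Let $S\subset M^{\circ}$ be the boundary of a collar neighborhood of $\Sigma$, let $N$ be the closure in $M^{\circ}$ of the complement of the collar, and let $\nu$ point into $N$. Then, with $\theta_{+}=\max\{\theta,0\}$,
$$
\int_{S}\theta_{+}^{\,n-1}\,d\sigma\,\geq\,\omega\,.
$$
If equality holds and $\theta>0$ on $S$, then the normal exponential map $[0,\infty)\times S\to N$ is a diffeomorphism and $\DDD=0$ on $N$.

\textup{(ii)} There is no closed immersed minimal hypersurface in $M^{\circ}$.
\end{lemma}

\begin{proof}
(i) Let $d$ be the $\gt$--distance from $S$. By completeness, every point of $N$ is joined to $S$ by a minimizing geodesic which leaves $S$ in the direction $\nu$. By (b), we have $d\leq(1+o(1))|z|$ at infinity. For every $\delta>0$ the set $\{u\geq 1+\delta\}$ is compact in $M^{\circ}$, so $d$ is bounded on it. Hence $\eta\leq(1+\delta)^{2}t+C_{\delta}$ along all minimizing geodesics. It follows that every point of $N$ in the coordinate chart with $|z|\leq b$ is reached with $\eta\leq\Lambda(b)$, where $\Lambda(b)/b\to 1$ as $b\to\infty$.

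For $P\in S$, let $\ell(P)\in(0,\infty]$ be the value of $\eta$ at the cut time of the geodesic issuing from $P$. In normal coordinates $u\,dV_{g}=u^{2}\,dt\,d\sigma_{t}=y^{n-1}d\eta\,d\sigma_{0}$. As the cut locus has measure zero, (b) gives
\begin{equation}\label{volume}
(1+o(1))\,\frac{\omega\,b^{n}}{n}\,\leq\,\int_{S}\int_{0}^{\min\{\ell(P),\Lambda(b)\}}y^{n-1}\,d\eta\,d\sigma(P)\,.
\end{equation}
By~\eqref{concave}, $0<y\leq 1+\theta(P)\eta$ for $\eta<\ell(P)$. If $\ell(P)=\infty$, concavity shows that $y/\eta$ has a limit $y_{\infty}(P)\in[0,\theta(P)]$. If $\ell(P)<\infty$, we put $y_{\infty}(P)=0$. Dividing~\eqref{volume} by $b^{n}/n$ and using dominated convergence, we find
$$
\omega\,\leq\,\int_{S}y_{\infty}^{\,n-1}\,d\sigma\,\leq\,\int_{S}\theta_{+}^{\,n-1}\,d\sigma\,.
$$

Suppose that equality holds and $\theta>0$. Then $y_{\infty}=\theta$ almost everywhere on $S$. For almost every $P$, therefore, the cut time is infinite and $y=1+\theta(P)\eta$, so that $\DDD=0$ along the geodesic. The set of points with infinite cut time is closed, hence it is all of $S$. Thus the normal exponential map is a diffeomorphism onto $N$, and $\DDD=0$ everywhere by continuity.

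(ii) We repeat the argument with the distance from the image of the hypersurface, integrating in~\eqref{volume} over its unit normal bundle. Since $\theta=0$ for both normals, we get $\omega\leq 0$, which is absurd.
\end{proof}

Now let $w>0$ be a first eigenfunction of the stability operator of $\Sigma$. By the lemma in the Appendix, there is a defining function $x$ of $\Sigma$ on a collar $\{0\leq x\leq\varepsilon_{0}\}$ with the following properties. The function $t=\kappa^{-1}\log x$ satisfies $|dt|_{\gt}=1$, so the level sets of $x$ are $\gt$--parallel. Moreover, their function $\theta$ extends smoothly to $\Sigma$, where it takes the constant value
\begin{equation}\label{thetazero}
\theta\,=\,\frac{-\Delta_{\Sigma}w-\Ric(\nu,\nu)\,w}{(n-1)\,\kappa\,w}\,=\,\frac{\lambda_{1}}{(n-1)\,\kappa}\,.
\end{equation}
We apply Lemma~\ref{willmore}\,(i) to $\{x=\varepsilon\}$ and let $\varepsilon\to 0$. This gives
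$$
\omega\,\rS^{n-1}\Big(\frac{\lambda_{1}}{(n-1)\,\kappa}\Big)_{+}^{n-1}\,\geq\,\omega\,,
$$
which is~\eqref{lambda}.

\medskip

Assume next that equality holds in~\eqref{lambda}. By~\eqref{thetazero} we have $\theta=1/\rS$ on $\Sigma$, and we may suppose that $\theta>0$ on the collar. The function
$$
W(\varepsilon)=\int_{\{x=\varepsilon\}}\theta^{\,n-1}\,d\sigma
$$
tends to $\omega$ as $\varepsilon\to 0$. It is nonincreasing, because~\eqref{riccati} yields
$$
\partial_{t}\big(\theta^{\,n-1}d\sigma_{t}\big)\,=\,-\theta^{\,n-2}\,\DDD\,d\sigma_{t}\,.
$$
On the other hand, $W\geq\omega$ by Lemma~\ref{willmore}. Hence $W\equiv\omega$, $\DDD$ vanishes on the collar, and the equality case of the lemma applies to $\{x=\varepsilon_{0}\}$. We conclude that
$$
M^{\circ}=\RR\times\Sigma\,,\qquad g=u^{2}dt^{2}+g_{t}\,,\qquad \mathring{h}=0\,,\qquad \QQQ(\nu,\nu)=0\,,
$$
where $g_{t}$ is the metric of the leaf $\{t\}\times\Sigma$. Any other component of $\partial M$ would produce a third end of $M^{\circ}$. So $\partial M=\Sigma$, and $t\to+\infty$ corresponds to the asymptotically flat end.

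By~\eqref{riccati} with $\DDD=0$, the function $\theta$ is positive everywhere. Its reciprocal $r=1/\theta$ is smooth on $M$, equals $\rS$ on $\Sigma$, and satisfies
\begin{equation}\label{umbilic}
\partial_{t}r=u^{2}\,,\qquad h=\frac{u}{r}\,g_{t}\,.
\end{equation}
Thus $\partial_{t}g_{t}=2uh=2r^{-1}(\partial_{t}r)\,g_{t}$. Integrating from $\Sigma$, we get $g_{t}=r^{2}\gamma$, where $\gamma=\rS^{-2}g|_{\Sigma}$ has volume $\omega$.

It remains to show that $r$ and $u$ are constant on the leaves and that $\gamma$ is round. Let $X$ be a vector field on $\Sigma$, extended so that $[X,\partial_{t}]=0$. The extension is smooth up to $\Sigma$, because in the collar the $t$--lines are the gradient lines of $x$. Since $\QQQ\geq 0$ and $\QQQ(\nu,\nu)=0$, we have $\QQQ(\nu,X)=0$, that is,
\begin{equation}\label{mixed}
u\,\Ric(\nu,X)\,=\,\nabla^{2}u(\nu,X)\,.
\end{equation}
The traced Codazzi--Mainardi equation and~\eqref{umbilic} give
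$$
\Ric(\nu,X)\,=\,(\Div_{g_{t}}h)(X)-X(\HHH)\,=\,-(n-2)\,X(u/r)\,,
$$
while
$$
\nabla^{2}u(\nu,X)\,=\,X(\nu(u))-(\nabla_{X}\nu)(u)\,=\,X(\partial_{t}\log u)-\frac{u}{r}\,X(u)\,.
$$
Put $a=X(\log u)$ and $c=X(r)$. Then~\eqref{mixed} and the first equation in~\eqref{umbilic} imply
$$
\partial_{t}a\,=\,u^{2}\Big(-\frac{n-3}{r}\,a+\frac{n-2}{r^{2}}\,c\Big)\,,\qquad \partial_{t}c\,=\,2u^{2}a\,.
$$
Along a fixed $t$--line we can use $r\in(\rS,\infty)$ as a parameter. We find $c'=2a$ and
$$
c''+\frac{n-3}{r}\,c'-\frac{2(n-2)}{r^{2}}\,c\,=\,0\,,
$$
so that $c=\alpha r^{2}+\beta r^{2-n}$ for two constants $\alpha,\beta$. At infinity $|a|\leq r\,|X|_{\gamma}\,|\nabla u|/u=o(r)$, which forces $\alpha=0$. Since $r$ is constant on $\Sigma$, we have $c\to 0$ as $r\to\rS$, and then $\beta=0$. Therefore $a=c=0$, the functions $r$ and $u$ depend only on $t$, and
$$
g\,=\,\frac{dr^{2}}{u(r)^{2}}+r^{2}\gamma\,.
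$$
By the Gauss equation, the sectional curvatures of a plane tangent to a leaf are related by $\sec_{\gamma}=u^{2}+r^{2}\sec_{g}$. At infinity $r=O(|z|)$, $\sec_{g}=O(|z|^{-3})$ and $u\to 1$. Hence $\sec_{\gamma}=1$. Having volume $\omega$, the manifold $(\Sigma,\gamma)$ is the unit sphere, and we have proved~\eqref{model}.

Conversely, for~\eqref{model} the distance $s$ from $\Sigma$ satisfies $dr/ds=u$. On $\Sigma$ this gives $-\Ric(\nu,\nu)=(n-1)\,r^{-1}d^{2}r/ds^{2}=(n-1)\kappa/\rS$, so that~\eqref{lambda} is an equality. Theorem~\ref{eigen} is proved.

\medskip

\section{Proof of Theorem~\ref{main} and of the corollaries}

In this section $n=3$, so that $A=4\pi\rS^{2}$. We will use the Penrose inequality in the following form.

\medskip

\noindent{\bf (P)} {\em Let $(M^{3},g)$ be asymptotically flat as in} (b){\em, with $\RRR\geq 0$ and with compact minimal boundary, and assume that it contains no other closed minimal surface. Then $m\geq\rS/2$ for each component $\Sigma$ of $\partial M$. If moreover $\partial M$ is connected and $\RRR\geq 2|Y|^{2}$ for a divergence free vector field $Y=O(|z|^{-2})$ with flux $4\pi e$ through $\partial M$, then $m\geq\frac{1}{2}(\rS+e^{2}/\rS)$.}

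\medskip

The first assertion is the main theorem of~\cite{huiilm}. The second is Jang's inequality~\cite{jang}, made rigorous by~\cite{huiilm}; see also~\cite{diskhu}.

\begin{proof}[Proof of Corollary~\ref{temp}]
As $\Sigma$ is totally geodesic, the Gauss equation reads $-\Ric(\nu,\nu)=K-\RRR/2$. We test the stability operator on a constant function and use~\eqref{lambda} and the Gauss--Bonnet theorem:
\begin{equation}\label{gb}
8\pi\kappa\,\rS\,\leq\,\lambda_{1}A\,\leq\,2\pi\chi(\Sigma)-\frac{1}{2}\int_{\Sigma}\RRR\,\leq\,4\pi-\frac{1}{2}\int_{\Sigma}\RRR\,.
\end{equation}
Since $\RRR=16\pi\rho$, this is the desired bound. If it is an equality, so is~\eqref{lambda}, and~\eqref{model} holds. Conversely, for~\eqref{model} the surface $\Sigma$ is a sphere on which $\Ric(\nu,\nu)$ is constant, and every step in~\eqref{gb} is an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
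Since $\rho\geq 0$, Corollary~\ref{temp} gives
$$
\frac{\kappa A}{4\pi}\,=\,\kappa\,\rS^{2}\,\leq\,\frac{\rS}{2}\,=\,\sqrt{\frac{A}{16\pi}}\,.
$$
A connected closed minimal surface in $M$ must touch $\partial M$, by Lemma~\ref{willmore}\,(ii). By the maximum principle, it is then a component of $\partial M$. Thus (P) applies and gives the second inequality in~\eqref{chain}.

If the first inequality is an equality, then $\RRR=0$ on $\Sigma$ and, by Corollary~\ref{temp}, the triple has the form~\eqref{model}. Let $F(r)=u(r)^{2}$, and let $X$ be a unit vector tangent to the spheres. We have
$$
\Ric(X,X)=\frac{1-F}{r^{2}}-\frac{F'}{2r}\,,\qquad\frac{\nabla^{2}u(X,X)}{u}=\frac{F'}{2r}\,,\qquad\frac{\Delta u}{u}=\frac{F''}{2}+\frac{F'}{r}\,,
$$
and
\begin{equation}\label{radial}
\RRR=\frac{2\,(1-F-rF')}{r^{2}}\,,\qquad \QQQ(X,X)=\frac{1-F}{r^{2}}+\frac{F''}{2}=-\frac{r}{4}\,\RRR'\,.
\end{equation}
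So $\RRR$ is nonnegative, nonincreasing, and zero at $\rS$. It vanishes identically, and therefore $F=1-\rS/r$. This is the Schwarzschild exterior, for which all three terms in~\eqref{chain} are equal to $\rS/2$.
\end{proof}

To estimate the potentials in Corollary~\ref{charged}, and only for this purpose, we need the isoperimetric inequality of Borghini--Fogagnolo~\cite{borfog}. For an asymptotically flat end, where the asymptotic volume ratio is one and large coordinate spheres are outward minimizing, it reads as follows.

\medskip

\noindent{\bf (I)} {\em Let $(M^{3},g,u)$ be a black hole exterior satisfying~\eqref{nec}. For every bounded domain $U$ with smooth boundary $\partial M\sqcup S$, one has $|S|^{3/2}-|\partial M|^{3/2}\geq 3\sqrt{4\pi}\int_{U}u\,dV_{g}$.}

\begin{proof}[Proof of Corollary~\ref{charged}]
Let $e=\sqrt{q^{2}+p^{2}}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{flux}
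\int_{\Sigma}\RRR\,\geq\,2\int_{\Sigma}\big(|E|^{2}+|B|^{2}\big)\,\geq\,\frac{8\pi e^{2}}{\rS^{2}}\,,
\end{equation}
and the bound for $\kappa$ follows from~\eqref{gb}.

We claim that $q\,\phi_{\Sigma}\leq q^{2}/\rS$. We may assume that $\phi_{\Sigma}\neq 0$. The function $v=\phi/\phi_{\Sigma}$ solves $\Div(u^{-1}\nabla v)=0$, so $0<v<1$ in $M^{\circ}$ by the maximum principle. For $s\in(0,1)$ the set $\{v>s\}$ is bounded and, for the same reason, connected. Define a decreasing function $b(s)\geq\rS$ by
$$
\int_{\{v>s\}}u\,dV_{g}\,=\,\frac{4\pi}{3}\big(b(s)^{3}-\rS^{3}\big)\,.
$$
If $s$ is a regular value of $v$, then (I) gives $|\{v=s\}|\geq 4\pi b^{2}$. The divergence theorem gives $\int_{\{v=s\}}|\nabla v|/u=4\pi C$, where $C=q/\phi_{\Sigma}$; in particular $C>0$. By the coarea formula, for almost every $s$,
$$
(4\pi b^{2})^{2}\,\leq\,\int_{\{v=s\}}\frac{|\nabla v|}{u}\,\int_{\{v=s\}}\frac{u}{|\nabla v|}\,\leq\,4\pi C\,\big(-4\pi b^{2}\,b'\big)\,.
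$$
Hence $(1/b)'\geq 1/C$ almost everywhere. Since $1/b$ is increasing on $(0,1)$ with values in $(0,1/\rS]$, we get $C\geq\rS$. So $q\,\phi_{\Sigma}=q^{2}/C\leq q^{2}/\rS$, as claimed. In the same way, $p\,\psi_{\Sigma}\leq p^{2}/\rS$.

As in the previous proof, (P) applies. We take $Y=(qE+pB)/e$, or $Y=0$ if $e=0$, and obtain
$$
\frac{\kappa A}{4\pi}+q\,\phi_{\Sigma}+p\,\psi_{\Sigma}\,\leq\,\frac{1}{2}\Big(\rS-\frac{e^{2}}{\rS}\Big)+\frac{e^{2}}{\rS}\,=\,\frac{1}{2}\Big(\rS+\frac{e^{2}}{\rS}\Big)\,\leq\,m\,.
$$
If the two ends of this chain agree, then equality holds in Corollary~\ref{temp}, and the triple has the form~\eqref{model}. Write $u^{2}=1-2\mu(r)/r$, so that $\mu(\rS)=\rS/2$ and $\mu\to m$ at infinity. By~\eqref{radial}, and by the estimate~\eqref{flux} on the sphere of radius $r$, we have $\mu'=r^{2}\RRR/4\geq e^{2}/(2r^{2})$. Since $m-\rS/2=e^{2}/(2\rS)$, this must be an equality for all $r$. Thus $u^{2}=1-2m/r+e^{2}/r^{2}$.
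\end{proof}

\begin{proof}[Proof of Corollary~\ref{rotating}]
The slices of constant $\tau$ have unit normal $e_{0}=u^{-1}(\partial_{\tau}+\Omega\xi)$ and second fundamental form
$$
k\,=\,\frac{1}{2u}\big(d\Omega\otimes\xi^{\flat}+\xi^{\flat}\otimes d\Omega\big)\,.
$$
This tensor is traceless, because $\xi(\Omega)=0$. The Hamiltonian constraint and the weak energy condition then give $\RRR\geq|k|^{2}\geq 0$.

The tensor $\QQQ$ need not be nonnegative now. However, the proofs of Lemma~\ref{willmore} and of inequality~\eqref{lambda} only use that $\DDD\geq 0$, and we claim that this is true when the initial surface is invariant under the circle action. In that case $\xi$ is tangent to the parallel surfaces $S_{t}$. Regarding $t$ as a local function on $M^{\circ}$, we see that $\tau-t$ has null $\mathbf{g}$--gradient, equal to $-L$ with $L=u^{-1}(e_{0}+\nu)$. Let $k^{T}$ be the restriction of $k$ to $S_{t}$. It is traceless, since $k(\nu,\nu)=0$. The null second fundamental form of $S_{t}$ with respect to $L$ is $u^{-1}(h+k^{T})$, and its trace is $\HHH/u$. This function is invariant under $\partial_{\tau}$ and $\xi$, so $L(\HHH/u)=u^{-2}\partial_{t}(\HHH/u)$. The Raychaudhuri equation therefore reads
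$$
\partial_{t}\big(\HHH/u\big)\,=\,-|h+k^{T}|^{2}-\Ric_{\mathbf{g}}(e_{0}+\nu,e_{0}+\nu)\,.
$$
Comparing with~\eqref{evol}, we get
$$
\DDD\,=\,|\mathring{h}+k^{T}|^{2}+\Ric_{\mathbf{g}}(e_{0}+\nu,e_{0}+\nu)\,\geq\,0\,,
$$
which proves the claim.

The eigenfunction $w$ is invariant, because $\lambda_{1}$ is simple. The function $x$ is then invariant as well, by its uniqueness. Hence~\eqref{lambda} and~\eqref{gb} hold, and they give the first inequality in~\eqref{chain}.

For the second one, consider the trapped region of $(M,g)$. This is the closure of the union of all closed immersed minimal surfaces, together with the bounded components of its complement. It is compact, and its topological boundary consists of closed embedded minimal surfaces~\cite[Lemma~4.1]{huiilm}. These surfaces are invariant, so none of them lies in $M^{\circ}$, by the proof of Lemma~\ref{willmore}\,(ii). By the maximum principle they are components of $\partial M$. As $M^{\circ}$ is connected and unbounded, the trapped region reduces to $\partial M$, and (P) applies.
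\end{proof}

\medskip

\section*{Appendix}

The function $x$ below is a geodesic defining function for the conformally compact metric $\gt$, in the sense of Graham--Lee~\cite{gralee}. We recall the construction in order to compute the mean curvature of its level sets. No energy condition is needed.

\medskip

\noindent{\bf Lemma.} {\em Let $\Sigma$ be a boundary component of a black hole exterior, and let $w$ be a smooth positive function on $\Sigma$. Near $\Sigma$ there is a unique smooth function $\zeta$, equal to $\log w$ on $\Sigma$, such that $x=u\,e^{-\zeta}$ satisfies $|d\log x|_{\gt}=\kappa$. If $\HHH$ is the mean curvature of the level sets of $x$ with respect to $\nu=\nabla x/|\nabla x|$, then $\HHH/u$ extends smoothly to $\Sigma$, where}
$$
\frac{\HHH}{u}\,=\,\frac{-\Delta_{\Sigma}w-\Ric(\nu,\nu)\,w}{\kappa\,w}\,.
$$

\begin{proof}
Let $s$ be the $g$--distance from $\Sigma$. By (a), we have $u=\kappa\big(s+\frac{1}{6}u_{3}s^{3}\big)+O(s^{4})$ for some function $u_{3}$ on $\Sigma$. Consequently $|\nabla u|^{2}-\kappa^{2}=\kappa^{2}u_{3}s^{2}+O(s^{3})$. The condition on $x$ is $|\nabla u-u\nabla\zeta|=\kappa$, that is,
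\begin{equation}\tag{A.1}\label{eikonal}
2\langle\nabla u,\nabla\zeta\rangle-u\,|\nabla\zeta|^{2}\,=\,\frac{|\nabla u|^{2}-\kappa^{2}}{u}\,.
\end{equation}
This first order equation has smooth coefficients, and on $\Sigma$ it reduces to $2\kappa\,\partial_{s}\zeta=0$. So $\Sigma$ is noncharacteristic, and there is a unique smooth solution near $\Sigma$ with the given boundary values.

We have $\kappa\nu=\nabla u-u\nabla\zeta$. Taking the divergence,
\begin{equation}\tag{A.2}\label{mean}
\kappa\,\frac{\HHH}{u}\,=\,\frac{\Delta u}{u}-\frac{\langle\nabla u,\nabla\zeta\rangle}{u}-\Delta\zeta\,.
\end{equation}
Both numerators on the right vanish on $\Sigma$, so $\HHH/u$ is smooth up to $\Sigma$. The level sets of $s$ have mean curvature $-\Ric(\nu,\nu)\,s+O(s^{2})$. Therefore, on $\Sigma$,
$$
\frac{\Delta u}{u}=u_{3}-\Ric(\nu,\nu)\,,\qquad\frac{\langle\nabla u,\nabla\zeta\rangle}{u}=\partial_{s}^{2}\zeta\,,\qquad\Delta\zeta=\Delta_{\Sigma}\zeta+\partial_{s}^{2}\zeta\,.
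$$
Dividing~\eqref{eikonal} by $u$ and letting $s\to 0$, we also get $2\,\partial_{s}^{2}\zeta=u_{3}+|\nabla^{\Sigma}\zeta|^{2}$. Substituting in~\eqref{mean}, we find on $\Sigma$
$$
\kappa\,\frac{\HHH}{u}\,=\,-\Ric(\nu,\nu)-\Delta_{\Sigma}\zeta-|\nabla^{\Sigma}\zeta|^{2}\,=\,-\Ric(\nu,\nu)-\frac{\Delta_{\Sigma}w}{w}\,,
$$
as required.
\end{proof}

\bigskip

\end{document}
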